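\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bg}{\bm{\gamma}}
\newcommand{\Zd}{\mathbb{Z}_{\geq 0}^d}
\newcommand{\ds}{\mathrm{d}s}

\begin{document}

\title{A short proof of the classification of multitype $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnston, Kyprianou and Rogers showed that the exchangeable, consistent and asynchronous coalescents with $d$ colours of block are exactly the multitype $\Lambda$-coalescents. We give a short, self-contained proof. We record the proportions of blocks taking part in a merger in a large finite system, and take a weak limit. A binomial identity becomes a single relation between the limiting measures, and this relation produces both the measures governing large mergers and the list of possible Kingman-type terms. The argument needs no de Finetti theorem, no moment problem and no gluing of measures.
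\end{abstract}

\maketitle

\section{Introduction and statements of results}

\subsection{Motivation}
A coalescent describes the ancestry of a sample by means of a partition whose blocks merge over time. The $\Lambda$-coalescents of Pitman \cite{Pit} and Sagitov \cite{Sag} are singled out by three properties: all blocks are treated alike, subsamples evolve autonomously, and mergers happen one at a time. In structured populations each lineage also carries a type, such as its island \cite{Not} or whether it is dormant \cite{BGKW}. Johnston, Kyprianou and Rogers \cite{JKR} determined which processes have the same three properties in this setting. The purpose of this article is to give a simpler proof of their theorem.

Fix $d\geq1$ and a countably infinite set $S$. A \emph{$d$-type partition} of a set is a partition in which every block has a colour in $\{1,\ldots,d\}$. Its \emph{projection} $\bg|_T$ onto a subset $T$ is obtained by intersecting the blocks with $T$, discarding empty sets and keeping colours.

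\begin{df}\label{df:coal}
A \emph{$d$-type coalescent process} is a time-homogeneous Markov process $(\bpi(t))_{t\geq0}$ on the $d$-type partitions of $S$ in which blocks never split, and whose projections onto finite sets have right-continuous step paths. We write $\mathbb{P}_{\bg}$ for its law started from $\bg$.
\end{df}

For $\bk\in\Zd$, the phrase `$\bk$ blocks' means $k_j$ blocks of colour $j$ for each $j$. Multi-indices are ordered coordinatewise, $\be_1,\ldots,\be_d$ are the unit vectors, and we write $s^{\bk}=\prod_j s_j^{k_j}$, $(1-s)^{\bk}=\prod_j(1-s_j)^{k_j}$ and $\binom{\bb}{\bk}=\prod_j\binom{b_j}{k_j}$.

A \emph{merger} replaces some $\bk$ blocks by their union, gives the union a colour $i$, and leaves everything else alone. This includes the case of one block changing colour. Nothing happens if $\bk=\mathbf{0}$ or $\bk=\be_i$, so we always take $\bk$ in
\[
\Gamma_i:=\Zd\setminus\{\mathbf{0},\be_i\}.
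\]

\begin{df}\label{df:lambda}
Let $\Lambda$ consist of constants $\rho_{ii\to i}\geq0$ and $\rho_{j\to i}\geq0$ for $j\neq i$, and measures $Q_{\to i}$ on $[0,1]^d$ with
\begin{equation}\label{eq:int}
\int\Big(s_i^2+\sum_{j\neq i}s_j\Big)\,Q_{\to i}(\ds)<\infty,\qquad 1\leq i\leq d.
\end{equation}
A $d$-type coalescent process is a \emph{$d$-type $\Lambda$-coalescent} if its projection onto each finite set is the following Markov chain. It jumps only by mergers, and when there are $\bb$ blocks, each collection of $\bk\in\Gamma_i$ of them merges into a block of colour $i$ at rate
\begin{equation}\label{eq:rates}
\lambda_{\bb,\bk\to i}=\rho_{ii\to i}\mathbf{1}_{\bk=2\be_i}+\sum_{j\neq i}\rho_{j\to i}\mathbf{1}_{\bk=\be_j}+\int s^{\bk}(1-s)^{\bb-\bk}\,Q_{\to i}(\ds).
\end{equation}
\end{df}

\subsection{The classification theorem and a recursion on upper sets}
The three properties are as follows.
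\begin{itemize}
\item The process is \emph{exchangeable} if each law $\mathbb{P}_{\bg}$ is invariant under colour-preserving permutations of finitely many blocks of $\bg$. A permutation acts on a block of $\bpi(t)$ by replacing the initial blocks it contains by their images, keeping its colour.
\item It is \emph{consistent} if, for every $T\subseteq S$, the projection $(\bpi(t)|_T)_{t\geq0}$ is a time-homogeneous Markov process in its own filtration, with the same transition function under every $\mathbb{P}_{\bg}$.
\item It is \emph{asynchronous} if almost surely, at every time $t>0$, at most one coloured block of $\bpi(t)$ is \emph{new}, that is, absent from $\bpi(t-)$. Left limits are taken through the finite projections.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.5]{JKR}}]\label{thm:main}
The $d$-type $\Lambda$-coalescents are precisely the $d$-type coalescent processes that are exchangeable, consistent and asynchronous.
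\end{thm}

Result numbers from \cite{JKR} refer to the arXiv version. As in \cite{Pit} and \cite{JKR}, the three properties lead quickly to the fact that for each $i$ the rates $\mu_{\bb,\bk}=\lambda_{\bb,\bk\to i}$ satisfy
\begin{equation}\label{eq:rec}
\mu_{\bb,\bk}=\mu_{\bb+\be_j,\bk}+\mu_{\bb+\be_j,\bk+\be_j},\qquad 1\leq j\leq d.
\end{equation}
The substance of the theorem lies in solving this recursion. Call $\Gamma\subseteq\Zd$ an \emph{upper set} if $\bk+\bl\in\Gamma$ whenever $\bk\in\Gamma$ and $\bl\in\Zd$.

\begin{thm}[{\cite[Theorem 1.7]{JKR}}]\label{thm:alg}
Let $\Gamma\subseteq\Zd$ be an upper set with finite complement, and let $(\mu_{\bb,\bk}:\bk\in\Gamma,\ \bb\geq\bk)$ be non-negative reals satisfying \eqref{eq:rec}. Then there are a function $\rho:\Gamma\to[0,\infty)$, vanishing except at minimal elements of $\Gamma$, and a measure $J$ on $[0,1]^d$ with $J(\{0\})=0$, such that
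\begin{equation}\label{eq:rep}
\mu_{\bb,\bk}=\rho(\bk)+\int s^{\bk}(1-s)^{\bb-\bk}\,J(\ds),\qquad \bk\in\Gamma,\ \bb\geq\bk.
\end{equation}
In particular $\int s^{\bk}J(\ds)<\infty$ for every $\bk\in\Gamma$.
\end{thm}

When $d\geq2$ the set $\Gamma_i$ has several minimal elements, namely $2\be_i$ and the $\be_j$ with $j\neq i$, and this is the difficulty that is absent from Pitman's theorem. The proof in \cite{JKR} applies a multitype de Finetti theorem at each minimal element. It then compares the resulting measures by uniqueness in the moment problem, shows that each vanishes on certain faces of the cube, and glues them along an open cover of $[0,1]^d\setminus\{0\}$.

We replace these steps by one identity. Take $n$ blocks of each colour and mark $\bk$ of them. Consider the mergers into colour $i$ that involve all the marked blocks, and record their rate according to the proportions $s\in[0,1]^d$ of the blocks of each colour that take part. This gives a measure of total mass $\mu_{\bk,\bk}$, whatever the value of $n$. One further marked block of colour $j$ takes part with probability close to $s_j$, so weak limits $\nu_{\bk}$ of these measures satisfy
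\[
\nu_{\bk+\be_j}(\ds)=s_j\,\nu_{\bk}(\ds).
\]
Hence $\nu_{\bk}$ can have an atom at the origin only when $\bk$ is minimal, and these atoms are the constants $\rho$. Away from the origin the same identity gives $\nu_{\bk}=s^{\bk}Q_{\to i}$, where
\[
Q_{\to i}=\frac{\nu_{2\be_i}+\sum_{j\neq i}\nu_{\be_j}}{s_i^2+\sum_{j\neq i}s_j}.
\]
The only theorem of analysis we need is Helly's selection theorem: \emph{a sequence of measures on $[0,1]^d$ with bounded total masses has a weakly convergent subsequence.}

The article continues as follows.
\begin{itemize}
\item Section \ref{sec:ex} explains the conventions in our definitions and credits related work.
\item Section \ref{sec:proof}, which does not depend on Section \ref{sec:ex}, proves Theorems \ref{thm:alg} and \ref{thm:main}.
\end{itemize}

\section{Non-examples and related work}\label{sec:ex}

\subsection{The conventions}
Our definitions make explicit some conventions that are used in the proof in \cite{JKR}. There $S$ is infinite, a jump leaves all other blocks and their colours unchanged, and the rates are the same at all times and in all states with the same block counts. The next example shows why the hypotheses must be read in this way.

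\begin{example}
None of the following has rates of the form \eqref{eq:rates}.
\begin{enumerate}
\item \emph{A finite ground set.} Take $d=1$ and $|S|=4$, with $\lambda_{4,2}=\lambda_{4,4}=0$, $\lambda_{4,3}=\lambda_{3,2}=\lambda_{3,3}=1$ and $\lambda_{2,2}=2$. These rates are consistent, but in \eqref{eq:rates} the equality $\lambda_{4,4}=0$ would force $\lambda_{4,3}=0$.
\item \emph{Simultaneous changes of colour.} Take $d=2$, let blocks never coalesce, and let all of them switch colour together at rate $1$. Thus a change of colour has to count as a merger in the definition of asynchrony.
\item \emph{Symmetry for one initial state only.} Take $d=2$, start from singletons of both colours, and let blocks never coalesce. Let the blocks switch colour independently, forever at rate $1$ or $2$ according to their initial colour. The projections are Markov and the law is invariant under permutations of initial blocks of like colour. Thus exchangeability has to be required of every starting state.
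\end{enumerate}
\end{example}

\subsection{Related work}
Both theorems are due to Johnston, Kyprianou and Rogers \cite{JKR}, and the reduction to \eqref{eq:rec} follows them and Pitman \cite{Pit}. For minimal $\bk$, our $\nu_{\bk}$ turns out to be the measure that they obtain from de Finetti's theorem, and the first display in the proof of Theorem \ref{thm:alg} is a form of the overlap relation in \cite[Lemma 3.3(1)]{JKR}.

The two devices we use are classical. Binomially weighted measures on a grid appear in standard proofs of the theorems of Hausdorff and de Finetti; see Feller \cite[Chapter VII]{Fel} and, in several variables, Hildebrandt and Schoenberg \cite{HS}. Recovering a L\'evy measure from compatible finite measures by dividing by a weight is familiar from L\'evy--Khintchine formulas on semigroups \cite[Chapter 4]{BCR}. Our contribution is to combine these devices so that the compatibility holds by construction and a single weight serves for all the minimal elements.

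Later work has enlarged the class of models. M\"ohle \cite{Moh} and Flamm and M\"ohle \cite{FM} obtain multitype coalescents with simultaneous mergers from Cannings models, together with integral representations for rates. Gonz\'alez Casanova, Kurt, Nu\~nez and P\'erez \cite{GKNP} characterise multitype coalescents in which many blocks may switch colour at once. We do not treat these extensions, nor the separate criterion in \cite{JKR} for coming down from infinity.

\section{Proof of the classification theorem}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:alg}}
Let $\Gamma$ and $(\mu_{\bb,\bk})$ be as in the theorem. We write $f\nu$ for the measure with density $f$ with respect to $\nu$.

\begin{lemma}\label{lem:nu}
There are measures $(\nu_{\bk}:\bk\in\Gamma)$ on $[0,1]^d$ such that $\nu_{\bk}$ has total mass $\mu_{\bk,\bk}$ and
\begin{equation}\label{eq:shift}
\nu_{\bk+\bl}=s^{\bl}\,\nu_{\bk},\qquad \bk\in\Gamma,\ \bl\in\Zd.
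\end{equation}
\end{lemma}

\begin{proof}
For $n>\max_jk_j$ put $\bn=(n,\ldots,n)$ and
\[
\nu^n_{\bk}:=\sum_{\bk\leq\bmm\leq\bn}\binom{\bn-\bk}{\bmm-\bk}\,\mu_{\bn,\bmm}\,\delta_{\bmm/n}.
\]
Expand $\mu_{\bk,\bk}$ by applying \eqref{eq:rec} $n-k_j$ times in each direction $j$. We arrive at the term $\mu_{\bn,\bmm}$ when, for each $j$, the second index is raised at exactly $m_j-k_j$ of these steps. Hence $\nu^n_{\bk}$ has total mass $\mu_{\bk,\bk}$. By Helly's theorem and a diagonal argument, there is one subsequence of $n$ along which every $\nu^n_{\bk}$ converges weakly, to a measure $\nu_{\bk}$ of the same mass.

The identity $\binom{a-1}{c-1}=\frac{c}{a}\binom{a}{c}$, with $a=n-k_j$ and $c=m_j-k_j$, says that for large $n$
\[
\nu^n_{\bk+\be_j}=\frac{ns_j-k_j}{n-k_j}\;\nu^n_{\bk}.
\]
The fraction converges to $s_j$ uniformly on the cube, so $\nu_{\bk+\be_j}=s_j\nu_{\bk}$. Iterating gives \eqref{eq:shift}.
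\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Set $\rho(\bk):=\nu_{\bk}(\{0\})$. If $\bk$ is not minimal, then $\bk=\bx+\bl$ with $\bx\in\Gamma$ and $\bl\neq\mathbf{0}$, so $\rho(\bk)=0$ by \eqref{eq:shift}.

Since $\Gamma$ has finite complement, it contains a point $q_j\be_j$ on each axis. By \eqref{eq:shift},
\[
s_j^{q_j}\,\nu_{\bk}=\nu_{\bk+q_j\be_j}=s^{\bk}\,\nu_{q_j\be_j}.
\]
Summing over $j$ gives $w\,\nu_{\bk}=s^{\bk}\nu$, where $w(s):=\sum_js_j^{q_j}$ and $\nu:=\sum_j\nu_{q_j\be_j}$. As $w>0$ away from the origin, we may define $J:=w^{-1}\mathbf{1}_{s\neq0}\,\nu$, and then
\[
\nu_{\bk}=\rho(\bk)\,\delta_0+s^{\bk}J,\qquad\bk\in\Gamma.
\]
Taking total masses shows that $\int s^{\bk}J(\ds)<\infty$ and that \eqref{eq:rep} holds when $\bb=\bk$.

The right side of \eqref{eq:rep} satisfies \eqref{eq:rec}, because $(1-s_j)+s_j=1$ and $\rho(\bk+\be_j)=0$. Written as $\mu_{\bb+\be_j,\bk}=\mu_{\bb,\bk}-\mu_{\bb+\be_j,\bk+\be_j}$, the recursion determines an array from its entries with $\bb=\bk$, by induction on $\sum_j(b_j-k_j)$. So \eqref{eq:rep} holds for all $\bb\geq\bk$.
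\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first observe that a $d$-type coalescent process is asynchronous if and only if its finite projections almost surely jump only by mergers. Indeed, a merger is the same thing as a jump with exactly one new block. Two new blocks of a projection lie in two new blocks of $\bpi(t)$. Conversely, each new block of $\bpi(t)$ contains either two points that have just been joined or a point whose colour has just changed, so two new blocks show up in a projection onto at most four points.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the process is exchangeable, consistent and asynchronous. Each finite projection is then a finite-state Markov chain that jumps by mergers. For a $d$-type partition $\bg$ of a finite set $T\subset S$, let $r(\bg,K,i)$ be the rate at which the collection $K$ of its blocks merges into a block of colour $i$. Say that $\bg$ has $\bb$ blocks and $K$ consists of $\bk\in\Gamma_i$ blocks.

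We claim that this rate depends only on $(\bb,\bk,i)$. Let $(\bg',K')$, on a finite set $T'$, have the same counts. Since $S$ is infinite, we can compare both pairs with a third one on a set disjoint from $T\cup T'$, so we may assume that $T\cap T'=\varnothing$. Start the process from a state whose blocks include those of $\bg$ and $\bg'$. Some colour-preserving permutation swaps the blocks of $\bg$ with those of $\bg'$ and takes $K$ to $K'$. By exchangeability $r(\bg,K,i)=r(\bg',K',i)$, as claimed. Call the common value $\lambda_{\bb,\bk\to i}$.

Now add to $\bg$ a singleton $\{u\}$ of colour $j$, with $u\notin T$. Exactly two jumps of the chain on $T\cup\{u\}$ project onto the merger of $K$ into colour $i$: the merger of $K$, and the merger of $K$ together with $\{u\}$, both into colour $i$. By consistency,
\[
\lambda_{\bb,\bk\to i}=\lambda_{\bb+\be_j,\bk\to i}+\lambda_{\bb+\be_j,\bk+\be_j\to i}.
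\]
Apply Theorem \ref{thm:alg} with $\Gamma=\Gamma_i$, whose minimal elements are $2\be_i$ and the $\be_j$ with $j\neq i$. With $\rho_{ii\to i}:=\rho(2\be_i)$, $\rho_{j\to i}:=\rho(\be_j)$ and $Q_{\to i}:=J$, we obtain \eqref{eq:int} and \eqref{eq:rates}. So the process is a $d$-type $\Lambda$-coalescent.

Conversely, take a $d$-type $\Lambda$-coalescent. It is asynchronous by the observation above. For any $T\subseteq S$, the law of the projection onto $T$ under $\mathbb{P}_{\bg}$ is determined by the projections onto finite subsets of $T$, so it depends on $\bg$ only through $\bg|_T$. Together with the Markov property of $\bpi$, this gives consistency. Finally, any finite family of initial blocks evolves like the projection onto one point chosen from each. The rates of this chain depend only on colour counts, so its law is invariant under colour-preserving permutations of the family. Letting the family increase to all the initial blocks gives exchangeability.
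\end{proof}

\begin{rem}[Existence]
Every $\Lambda$ as in Definition \ref{df:lambda} does occur. The rates \eqref{eq:rates} are finite, since $s^{\bk}\leq s_i^2+\sum_{j\neq i}s_j$ for $\bk\in\Gamma_i$, and they satisfy \eqref{eq:rec}. Hence each jump rate of the chain on $T$ is the total rate of the jumps on $T\cup\{u\}$ that project onto it. This is \eqref{eq:rec} if $\{u\}$ is a block, and is immediate otherwise. The chains on finite sets therefore project onto one another, and Kolmogorov's extension theorem gives the process on $S$.
\end{rem}

\begin{rem}[A single initial state]
One may prefer to consider one process, started with infinitely many blocks of each colour, and to take exchangeability to mean that the merger rates depend only on $(\bb,\bk,i)$. The proof covers this reading as well: the claim about the rates is then a hypothesis, and the recursion is read off at time zero.
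\end{rem}

\end{document}
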